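\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fer}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Weierstrass points of $\F_{p^2}$-maximal curves]{Weierstrass points and Weierstrass semigroups of $\F_{p^2}$-maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, we classify the $\F_{p^2}$-maximal curves of genus $g>(p+3)/2$ all of whose Weierstrass points are rational. They are the curves $y^p+y=x^a$, with $a$ dividing $p+1$, and the Fermat curve of degree $(p+1)/2$. The bound on the genus is optimal up to an additive constant. Non-rational Weierstrass points, which Beelen, Montanucci and Vicino found on a maximal curve with the third largest genus, are thus the rule over $\F_{p^2}$. The proof rests on a sharp bound for the Frobenius dimension that holds over every field $\F_{q^2}$. We also show that the Weierstrass semigroups at all points of all $\F_{p^2}$-maximal curves have one and the same limit shape as $g/(p\log\log p)$ grows.
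\end{abstract}

\maketitle

\noindent {\em Keywords}: Maximal curve, Weierstrass points, Weierstrass semigroup, Frobenius dimension

\vspace{0.2cm}\noindent{\em MSC}: Primary: 11G20. Secondary: 14G15, 14H51, 14H55

\section{Introduction}

Let $\X$ be a non-singular, geometrically irreducible projective curve of genus $g$ over $\F_{q^2}$. One calls $\X$ maximal when it has as many rational points as the Hasse--Weil bound permits, that is, when
$$|\X(\F_{q^2})|=q^2+1+2gq.$$
Such a curve has $g\le q(q-1)/2$ \cite{I}, with equality only for the Hermitian curve \cite{RS}. The next two genera were found in \cite{FT} and \cite{KT2}. Uniqueness for the third largest genus was recently proved in characteristic three in \cite{BMN1}, and for all $q\ge 27$ by Ma and Wang \cite{MW}, whose classification reaches down to genus about $q^{5/3}/2$.

For a point $P$ of $\X$, the Weierstrass semigroup $H(P)$ consists of the pole orders of the functions that are regular away from $P$. Its smallest positive element is its multiplicity, and the $g$ positive integers outside it are its gaps. All but finitely many points have the same semigroup, and the others are the Weierstrass points. On the Hermitian curve \cite{GV}, the Giulietti--Korchm\'aros curve \cite{BM} and Skabelund's cover of the Suzuki curve \cite{BLM}, the Weierstrass points are exactly the rational points. Garcia and Torres \cite{GT} studied how these two sets are related on a general maximal curve. Beelen, Montanucci and Vicino \cite{BMV} then computed every Weierstrass semigroup of the curve
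$$\X_3:\ y^{q+1}+x^{2(q+1)/3}+x^{(q+1)/3}=0,\qquad q\equiv 2 \pmod 3,$$
and discovered a large set of non-rational Weierstrass points. This raises the question of which maximal curves have rational Weierstrass points only.

In this paper we answer the question when $q=p$ is a prime and $g>(p+3)/2$. By Theorem \ref{thm:main}, every Weierstrass point of $\X$ is rational if and only if $\X$ is isomorphic to one of the following curves:
\begin{itemize}
\item $\A_a:\ y^q+y=x^a$, where $a$ divides $q+1$;
\item $\Fer:\ x^{(q+1)/2}+y^{(q+1)/2}+1=0$, where $q$ is odd.
\end{itemize}
For every other curve we give an explicit lower bound on the number of non-rational Weierstrass points. No equation, automorphism or covering is assumed. This matters because an $\F_{p^2}$-maximal curve need not be covered by the Hermitian curve \cite{BMN2}, and because the range extends far below that of \cite{MW}.

The proof has two parts. Let $r$ be the dimension of $|(q+1)P_0|$, where $P_0$ is a rational point. We first show, for every prime power $q$ and every $g>(q+3)/2$, that
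$$r-1\le \frac{q^2-1}{q-1+2g},$$
with equality only for $\A_a$ and $\Fer$. When $r$ is small compared with $q^{2/3}$, this follows from Tafazolian's classification of the maximal curves above Halphen's bound \cite{T}. For larger $r$ we reach that classification by studying a residual linear series. Secondly, for prime $q$, we show that the difference between the two sides of the inequality counts non-rational Weierstrass points. Here we subtract the ramification divisor from the Frobenius divisor of St\"ohr and Voloch \cite{SV}. Comparing these two divisors is an idea of Hefez and Voloch \cite{HV}, and the link between the Frobenius divisor and Weierstrass points is due to Garcia and Torres \cite[Theorem 2.1]{GT}.

We also describe the semigroups themselves. By Theorem \ref{thm:shape}, at every point of every $\F_{p^2}$-maximal curve of genus $g\ge p$,
$$|H(P)\cap[0,t]|=\frac{t^2}{4g}+O\bigl(p\log(2g/p)+p\log\log p\bigr)\qquad (0\le t\le 2g).$$

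Our results on Weierstrass points and semigroups are restricted to prime $q$. For other $q$ the list of curves is longer, and we do not determine it.

The paper is arranged as follows. Section \ref{sec:prelim} collects the results that we use. The bound on $r$ is proved in Section \ref{sec:dim}, and the classification in Section \ref{sec:points}. Section \ref{sec:shape} treats the shape of the semigroups.

\section{Preliminaries}\label{sec:prelim}

We first fix the notation for maximal curves. We then recall what we need from St\"ohr--Voloch theory and from Castelnuovo theory. Points and divisors are taken over $\overline{\F}_{q^2}$, and rational means $\F_{q^2}$-rational. The characteristic is $p$. For a divisor $D$ we write $\ell(D)=\dim H^0(D)$.

\subsection{The Frobenius linear series}

Throughout, $\X$ is an $\F_{q^2}$-maximal curve of genus $g\ge2$, with $N$ rational points, canonical divisor $K$ and Frobenius morphism $\Phi$. Put $n:=q+1$ and $L:=nP_0$, where $P_0$ is a rational point. By \cite[Corollary 1.2]{FGT},
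\begin{equation}\label{eq:fund}
qP+\Phi(P)\sim L\qquad\text{for every } P\in\X.
\end{equation}
We let $h_P\in H^0(L)$ be a section with divisor $qP+\Phi(P)$. The series $|L|$ is very ample \cite[Theorem 2.5]{KT1}. Its dimension $r\ge 2$ is the Frobenius dimension of $\X$. A curve covered by $\X$ over $\F_{q^2}$ is again maximal \cite[Proposition 6]{La}.

We define
$$\xi:=1+\frac{2g-2}{n},\qquad \delta:=\frac{q-1}{\xi}=\frac{q^2-1}{q-1+2g}.$$
With this notation,
\begin{equation}\label{eq:ng}
n=\delta\xi+2,\qquad g=\frac{\delta\xi(\xi-1)}{2}+\xi,
\end{equation}
\begin{equation}\label{eq:N}
N=n(q\xi+1),\qquad N+2g-2=n(q-1+2g)=n^2\xi .
\end{equation}

The curves $\A_a$ and $\Fer$ are covered by the Hermitian curve $\A_{q+1}$, so they are maximal. The curve $\A_a$ has genus $(a-1)(q-1)/2$ and $\delta=n/a$. The curve $\Fer$ has genus $(q-1)(q-3)/8$ and $\delta=4$. The points of $\Fer$ on the coordinate triangle are rational total inflections, so on $\Fer$ the divisor $L$ is equivalent to twice a line section.

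\subsection{Orders and Frobenius orders}

The facts in this subsection are from \cite[Sections 1 and 2]{SV}. The orders of a linear series at $P$ are the vanishing orders of its sections at $P$. At a general point, the orders smaller than $p$ form an initial segment of the non-negative integers. We refer to this as the \emph{$p$-adic criterion}.

Let $\varepsilon_0<\dots<\varepsilon_r$ be the orders of $|L|$ at a general point $P$. The Frobenius orders $\nu_0<\dots<\nu_{r-1}$ are the orders at such a point of the sections that vanish at $\Phi(P)$. Let $f=(f_0,\dots,f_r)$ be a basis of $H^0(L)$, and let $D^{(i)}$ be the Hasse derivatives with respect to a local parameter. The ramification divisor $R$ is defined locally by the determinant with rows $D^{(\varepsilon_i)}f$. The Frobenius divisor $S$ is defined locally by the determinant with rows $f\circ\Phi$ and $D^{(\nu_i)}f$. Their degrees are
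\begin{equation}\label{eq:deg}
\deg R=(2g-2)\sum_i\varepsilon_i+(r+1)n,\qquad \deg S=(2g-2)\sum_i\nu_i+(q^2+r)n .
\end{equation}
Finally, suppose that some functions $f_i$ have orders $j_i$ at $P$, and that $\det\binom{j_i}{\mu_k}\not\equiv0\pmod p$. Then
\begin{equation}\label{eq:wronskian}
v_P\bigl(\det(D^{(\mu_k)}f_i)\bigr)=\sum_i j_i-\sum_k\mu_k .
\end{equation}

\subsection{Castelnuovo's bound and Kneser's theorem}

For $\sigma\ge2$, the Castelnuovo and Halphen numbers are
$$c_0(m,\sigma)=\sum_{j\ge1}\max\{0,m-1-j(\sigma-1)\},\qquad c_1(m,\sigma)=\epsilon+\sum_{j\ge1}\max\{0,m-j\sigma\},$$
where $\epsilon=1$ if $\sigma\mid m$ and $\epsilon=0$ otherwise. In any characteristic, a curve with a base-point-free birational linear series of degree $m$ and dimension $\sigma$ has genus at most $c_0(m,\sigma)$. Also, a general hyperplane section of the non-singular curve $\X\subset\mathbb{P}^r$ is in linearly general position. For both facts see \cite{Ra}. The second one gives Castelnuovo's estimate
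\begin{equation}\label{eq:cast}
\ell(kL)-\ell((k-1)L)-1\ge\min\{q,k(r-1)\}\qquad(k\ge1).
\end{equation}

The next theorem builds on \cite{FGT} and \cite{CHKT}.

\begin{thm}[{\cite[Theorem 1.3]{T}}]\label{thm:taf}
If $r\ge4$ and $g>c_1(n,r)$, then one of the following holds.
\begin{enumerate}
\item $\X$ is $\F_{q^2}$-isomorphic to $\A_a$, where $a(r-1)=q+1$.
\item $\X$ is $\F_{q^2}$-isomorphic to $\Fer$, and $r=5$.
\item Some point of $\X$ has semigroup $\langle a,q+1\rangle$, where $a(r-1)=q$.
\end{enumerate}
\end{thm}

We also need the linear analogue of Kneser's addition theorem. It was proved in \cite{HLX} under a separability assumption, which was removed in \cite{BSZ}.

\begin{thm}\label{thm:kneser}
Let $E/F$ be a field extension, and let $U_1,U_2\subseteq E$ be nonzero $F$-subspaces of finite dimension. Write $U_1U_2$ for the span of their products. If $\{f\in E \mid fU_1U_2\subseteq U_1U_2\}=F$, then $\dim_F U_1U_2\ge\dim_FU_1+\dim_FU_2-1$.
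\end{thm}

\section{The Frobenius dimension of a maximal curve}\label{sec:dim}

In this section $q$ is an arbitrary prime power, and our goal is the following bound.

\begin{thm}\label{thm:dim}
Let $\X$ be $\F_{q^2}$-maximal of genus $g>(q+3)/2$. Then $r-1\le\delta$. Equality holds if and only if $\X$ is $\F_{q^2}$-isomorphic to some $\A_a$ or to $\Fer$.
\end{thm}

In the next two lemmas we assume that $g>(q+3)/2$, which means $\xi>2$, and that $r-1\ge\delta$. We write $\xi=\kappa+\theta$, with $\kappa\ge2$ an integer and $0\le\theta<1$, and we put
$$M:=K-(\kappa-1)L,\qquad \sigma:=\ell(M)-1,\qquad \Sigma:=\frac{\delta\theta(1-\theta)}{2}-\theta .$$
Thus $\deg M=\theta n$.

\begin{lem}\label{lem:residual}
We have
\begin{equation}\label{eq:sigma}
\sigma\ge\frac{\delta\theta(1+\theta)}{2}+\theta .
\end{equation}
In particular $L$ is special. Moreover, if $\Sigma<1$, then $g=c_0(n,r)$.
\end{lem}

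\begin{proof}
For $1\le k\le\kappa$ let $u_k:=\ell(kL)-\ell((k-1)L)-1$. The Riemann--Roch theorem gives
$$q-u_k=\ell(K-(k-1)L)-\ell(K-kL)\ge0 .$$
Since $K-\kappa L$ has negative degree, it follows that $\sum_{k=1}^\kappa(q-u_k)=g$ and $q-u_\kappa=\sigma+1$.

As $\kappa\delta\le q-1$, inequality \eqref{eq:cast} shows that the numbers $e_k:=u_k-k\delta$ are non-negative. By \eqref{eq:ng},
$$\sum_{k=1}^\kappa e_k=\kappa(\delta\xi+1)-\frac{\delta\xi(\xi-1)}{2}-\xi-\frac{\delta\kappa(\kappa+1)}{2}=\Sigma .$$
Hence $\sigma=\delta\theta-e_\kappa\ge\delta\theta-\Sigma$, which is \eqref{eq:sigma}. In particular $\ell(M)\ge1$, so $\ell(K-L)\ge1$.

If $\Sigma<1$, then $u_k<k\delta+1$, and so $u_k\le k(r-1)$ for $k\le\kappa$. For $k>\kappa$ we have $k(r-1)>\xi\delta=q-1$. Therefore $g\ge\sum_{k\ge1}\max\{0,q-k(r-1)\}=c_0(n,r)$, and Castelnuovo's bound gives equality.
\end{proof}

The main step is to show that the last hypothesis always holds.

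\begin{lem}\label{lem:slack}
We have $\Sigma<1$.
\end{lem}

\begin{proof}
Suppose that $\Sigma\ge1$, that is,
\begin{equation}\label{eq:T}
T:=\frac{\delta\theta(1-\theta)}{2}\ge1+\theta .
\end{equation}
Then $\theta>0$ and $\delta>8$, and $\sigma\ge1$ by \eqref{eq:sigma}. Let $\pi:\X\to\C$ be the morphism given by $|M|$, where $\C$ is the normalization of the image. It is defined over $\F_{q^2}$. Let $a$ be its degree and $\gamma$ the genus of $\C$. The moving part of $|M|$ is the pull-back of a complete birational series $|B|$ on $\C$, of dimension $\sigma$ and degree $m$, where $\sigma\le m\le\theta n/a$. From \eqref{eq:ng} and \eqref{eq:sigma}, using $\xi>1+\theta$ and $\kappa\ge 2$, we obtain
\begin{equation}\label{eq:ratio}
a\le\frac{am}{\sigma}\le\frac{2(\delta\xi+2)}{\delta(1+\theta)+2}<\frac{2\xi}{1+\theta}<2\kappa .
\end{equation}
If $\gamma>0$, then $\sigma\ge2$, and Castelnuovo's bound says that
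\begin{equation}\label{eq:J}
\gamma\le J(m-1)-\frac{J(J+1)}{2}(\sigma-1)
\end{equation}
for some integer $J\ge1$. We distinguish three cases.

\medskip\noindent
{\bf Case 1:} $a=1$.

Here $\gamma=g$. Put $z:=\xi-\theta J=\kappa-\theta(J-1)$. We substitute $m\le\theta n$, \eqref{eq:ng} and \eqref{eq:sigma} into \eqref{eq:J}. After rearranging, this gives
\begin{equation}\label{eq:z}
\frac{\delta z(z-1)}{2}+z+(T-1+\theta)\frac{J(J-1)}{2}\le0 .
\end{equation}
By \eqref{eq:T}, the last term is non-negative, and it is positive if $J\ge2$. The sum of the first two terms is positive if $z\ge1$. It is non-negative if $z\le0$, and in that case $J\ge2$. So we must have $0<z<1$. In particular $\theta(J-1)>\kappa-1\ge1$, and $J\ge3$.

We have $(i-\kappa)(i-\kappa+1)\ge0$ for every integer $i$. Averaging over $i$ with the binomial weights $\binom{J-1}{i}\theta^i(1-\theta)^{J-1-i}$ gives $z(z-1)+(J-1)\theta(1-\theta)\ge0$. So the first term of \eqref{eq:z} is at least $-(J-1)T$. By \eqref{eq:T}, the left-hand side of \eqref{eq:z} is therefore at least
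$$z+\frac{J-1}{2}\bigl(T(J-2)-(1-\theta)J\bigr)\ge z+(J-1)\bigl(\theta(J-1)-1\bigr)>0,$$
a contradiction.

\medskip\noindent
{\bf Case 2:} $a\ge2$ and $B$ is special.

Now $\gamma>0$, and $s:=m/\sigma\ge2$ by Clifford's theorem. We claim that
\begin{equation}\label{eq:simple}
2\gamma-2\le m(2s-3).
\end{equation}
For $\sigma=2$ this is the genus bound for plane curves. For $\sigma\ge3$, by \eqref{eq:J} it suffices to check that
$$\sigma\bigl(2s^2-(2J+3)s+J(J+1)\bigr)\ge(J+1)(J-2).$$
For $J=1$ and $J=2$ the bracket equals $(2s-1)(s-2)$ and $(2s-3)(s-2)$, so it is non-negative. For $J\ge3$ it is at least $(4J^2-4J-9)/8$, which exceeds $(J+1)(J-2)/3$. This proves \eqref{eq:simple}.

Put $\zeta:=\xi/a$. By \eqref{eq:ratio} we have $s<2\zeta/(1+\theta)$, and hence $\zeta>1+\theta$. As $4\le m\le\theta n/2$, inequality \eqref{eq:simple} yields
\begin{align*}
2\gamma-2&<\frac{\theta n}{2}\Bigl(\frac{4\zeta}{1+\theta}-3\Bigr)=(\zeta-1)n-n\Bigl(\zeta\,\frac{1-\theta}{1+\theta}-1+\frac{3\theta}{2}\Bigr)\\
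&<(\zeta-1)n-\frac{\theta n}{2}\le(\zeta-1)n-4 .
\end{align*}
Consequently $|\C(\F_{q^2})|=n^2+(2\gamma-2)q<nq\zeta+n-4q<nq\zeta$. Then $N\le a|\C(\F_{q^2})|<nq\xi$, which contradicts \eqref{eq:N}.

\medskip\noindent
{\bf Case 3:} $a\ge2$ and $B$ is not special.

We first show that the fibres of $\pi$ lie on lines. For $Q\in\C$ we have $\ell(M+\pi^*Q)\ge\ell(B+Q)=\ell(M)+1$. By the Riemann--Roch theorem, $\pi^*Q$ therefore imposes fewer than $a$ conditions on $|K-M|=|(\kappa-1)L|$.

Let $E_0\subset E$ be the function fields of $\C$ and $\X$ over $\overline{\F}_{q^2}$, and let $V\subset E$ be the Riemann--Roch space of $L$. By the previous paragraph, $U:=E_0V^{\kappa-1}$ is a proper subspace of $E$. So its stabilizer $F:=\{f\in E\mid fU\subseteq U\}$ is a field with $E_0\subseteq F\subsetneq E$. Since $V$ contains $1$ and generates $E$, we have $w:=\dim_FFV\ge2$. For $1\le j\le\kappa-1$, the stabilizer of $FV^j$ stabilizes $U$, so it equals $F$. Repeated use of Theorem \ref{thm:kneser} gives
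$$[E:F]\ge1+\dim_FU\ge2+(\kappa-1)(w-1).$$
But $[E:F]$ divides $a$, and $a<2\kappa$ by \eqref{eq:ratio}. It follows that $w=2$, that $F=E_0$, and that $a\ge\kappa+1\ge3$.

Thus $H^0(L)$ generates a subsheaf of rank two of $\pi_*\OO(L)$, and each fibre $\pi^*Q$ imposes at most two conditions on $|L|$. Since $L$ is very ample, we conclude:
\begin{quote}
$(*)$ a section of $L$ that vanishes on a subdivisor of degree two of $\pi^*Q$ vanishes on all of $\pi^*Q$.
\end{quote}

We apply $(*)$ to $h_P$, for non-rational $P$, in two ways. First, suppose that $\pi$ is inseparable. Then every point is multiple in its fibre, so the fibre through $P$ is at most $qP+\Phi(P)$, and hence equals $aP$. This makes $\pi$ purely inseparable, which is impossible because $\gamma=m-\sigma<n/3<g$. So $\pi$ is separable.

Next, suppose that $\pi(P)$ is rational. Then $P$ and $\Phi(P)$ occur in one fibre with the same multiplicity. This fibre is at most $qP+\Phi(P)$, so it equals $P+\Phi(P)$, contrary to $a\ge3$. Hence all points above a rational point of $\C$ are rational.

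The different of $\pi$ therefore has degree at least $a|\C(\F_{q^2})|-N$. As $\C$ is maximal, the Hurwitz formula and \eqref{eq:N} give
$$n^2\xi=N+2g-2\ge a\bigl(|\C(\F_{q^2})|+2\gamma-2\bigr)=an(q-1+2\gamma)\ge an(q-1).$$
So $\delta\le n/a$ and $1-\theta=\kappa+1-\xi\le a-\xi\le2a/n$. Then $T\le\theta$, which contradicts \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Assume that $r-1\ge\delta$. The two lemmas give $g=c_0(n,r)$.

If $r=2$, then $g=q(q-1)/2$, and $\X\cong\A_{q+1}$ by \cite{RS}. If $r=3$, then $g=\lfloor(q-1)^2/4\rfloor$, while $\delta\le2$ means $4g\ge(q-1)^2$. So $q$ is odd, and $\X\cong\A_{(q+1)/2}$ because this is the only maximal curve of genus $(q-1)^2/4$ \cite[Theorem 3.1]{FGT}.

Let $r\ge4$. The divisor $L$ is special and very ample, and its degree is less than $2g-2$. So $n>2r$ by Clifford's theorem. Whenever $jr\le n$, the $j$-th term of $c_0(n,r)$ exceeds that of $c_1(n,r)$ by $j-1$. This applies to $j=2$, and also to $j=3$ if $r\mid n$. Hence $g>c_1(n,r)$, and Theorem \ref{thm:taf} applies. Its third case is excluded, since there $2g=q(a-1)$ and $\delta=(q^2-1)/(qa-1)>q/a=r-1$.

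In all cases, $\X$ is one of the listed curves and $r-1=\delta$. Conversely, the listed curves do satisfy $r-1\ge\delta$. On $\A_a$ the functions $x,1,y,\dots,y^{n/a}$ show that $r\ge n/a+1$, and on $\Fer$ the conics show that $r\ge5$.
\end{proof}

\section{The Weierstrass points of an $\F_{p^2}$-maximal curve}\label{sec:points}

From now on $q=p$ is a prime. We begin with a formula that detects non-rational Weierstrass points, and then combine it with Theorem \ref{thm:dim}.

\subsection{The non-rational Weierstrass points}

For $P\in\X$, let $I(P)$ be the set of orders of $|L|$ at $P$. Let $I'(P)$ be the set of orders at $P$ of the sections that vanish at $\Phi(P)$. Then $I(P)\setminus I'(P)$ consists of a single integer, which we call $j(P)$. If $P$ is rational, then $j(P)=0$. Otherwise $j(P)\ge1$, because $|L|$ separates $P$ from $\Phi(P)$.

\begin{prop}\label{prop:count}
At a general point, $j(P)=r-1$ and $H(P)$ has multiplicity $p-r+2$. Moreover,
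\begin{equation}\label{eq:count}
\sum_{P\notin\X(\F_{p^2})}\bigl(r-1-j(P)\bigr)=(N+2g-2)(\delta-r+1).
\end{equation}
If $\delta>r-1$, then $r\ge3$, and there are at least
$$\frac{(N+2g-2)(\delta-r+1)}{r-2}$$
distinct non-rational points at which $H(P)$ has multiplicity at most $p-r+1$.
\end{prop}

\begin{proof}
If $P$ is rational, the largest element of $I(P)$ is $p+1$, and $p\notin I(P)$ because $1\notin H(P)$. If $P$ is not rational, the largest element is $p$, because $(p+1)P\sim L$ would give $\Phi(P)\sim P$. In both cases the largest element is the order of $h_P$, so it lies in $I'(P)$, and all other elements are smaller than $p$. For non-rational $P$, division by $h_P$ shows that
\begin{equation}\label{eq:nongaps}
H(P)\cap[0,p]=\{p-i\mid i\in I'(P)\}.
\end{equation}

Let $P$ be general. The $p$-adic criterion for $|L|$ gives $I(P)=\{0,\dots,r-1,p\}$. The same criterion for $|K|$ shows that the gaps in $[1,p]$ form an initial segment. By \eqref{eq:nongaps}, this gives $I'(P)=\{0,\dots,r-2,p\}$. This proves the first assertion, and identifies the $\varepsilon_i$ and the $\nu_i$.

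Now let $P$ be arbitrary. Consider the two matrices of binomial coefficients
$$\Bigl(\binom{i}{\varepsilon_k}\Bigr)_{i\in I(P),\,k}\qquad\text{and}\qquad\Bigl(\binom{i}{\nu_k}\Bigr)_{i\in I'(P),\,k}.$$
Modulo $p$, the last column of each is $(0,\dots,0,1)$. The complementary minor is, up to a unit, a Vandermonde determinant in distinct integers from $[0,p-1]$. So both matrices are invertible modulo $p$, and \eqref{eq:wronskian} applies. In particular, $v_P(R)=\sum_{i\in I(P)}i-\sum_k\varepsilon_k$.

To find $v_P(S)$, choose the basis so that $f_1,\dots,f_r$ vanish at $\Phi(P)$ and have the orders in $I'(P)$. Then $f_0\circ\Phi$ is a unit at $P$, while $f_i\circ\Phi$ vanishes to order at least $p^2$ for $i\ge1$. The minor complementary to $f_0\circ\Phi$ vanishes to order
$$\sum_{i\in I'(P)}i-\sum_k\nu_k\le(r-1)(p-r+1)+1<p^2 .$$
So this order equals $v_P(S)$, and
$$v_P(S)-v_P(R)=r-1-j(P).$$
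We sum over all $P$. By \eqref{eq:deg}, the total is $(p^2-1)n-(r-1)(2g-2)$, and the rational points contribute $(r-1)N$. Since $(p^2-1)n=(N+2g-2)\delta$, we obtain \eqref{eq:count}.

Each term of \eqref{eq:count} is at most $r-2$. If the term at $P$ is positive, then $I'(P)$ omits one of $0,\dots,r-2$. It therefore contains an integer in $[r-1,p-1]$, and by \eqref{eq:nongaps} the multiplicity of $H(P)$ is at most $p-r+1$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $p$ be a prime, and let $\X$ be an $\F_{p^2}$-maximal curve of genus $g>(p+3)/2$. The following are equivalent:
\begin{enumerate}
\item The set of Weierstrass points of $\X$ equals $\X(\F_{p^2})$.
\item Every Weierstrass point of $\X$ is rational.
\item The semigroups at all non-rational points have the same multiplicity.
\item $\X$ is $\F_{p^2}$-isomorphic to $\A_a$ for some $a\mid p+1$, or to $\Fer$.
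\end{enumerate}
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear.

$(3)\Rightarrow(4)$: If (4) fails, then $\delta>r-1$ by Theorem \ref{thm:dim}. Proposition \ref{prop:count} then provides a non-rational point whose multiplicity is smaller than the general one.

$(4)\Rightarrow(1)$: For $\A_a$ this goes back to \cite{GV}, but we give a short argument for both families. Let $P$ be non-rational. If a section of $K-kL$ has order $i$ at $P$, then multiplying it by $h_P^k$ shows that $kp+i+1$ is a gap at $P$.

On $\A_a$, put $d:=n/a$ and let $A$ be the pole divisor of $y$. Then $L\sim dA$ and $K\sim((a-1)d-2)A$. The function $y$ ramifies only at rational points, so $y-y(P)$ is a local parameter at $P$. Its powers produce the gaps
$$kp+i+1,\qquad 0\le k\le a-2,\quad 0\le i\le(a-1-k)d-2 .$$
These are distinct, and their number is $\sum_{l=1}^{a-1}(ld-1)=g$.

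On $\Fer$, put $e:=n/2$ and let $A$ be a line section. Then $L\sim2A$ and $K\sim(e-3)A$. The Hessian of $\Fer$ vanishes only on the coordinate triangle, so lines have orders $0,1,2$ at $P$. Their products produce the gaps
$$kp+i+1,\qquad 0\le2k\le e-3,\quad 0\le i\le2(e-3-2k).$$
These are again distinct, and their number is $\binom{e-1}{2}=g$.

In both cases all non-rational points have the same gaps, so none of them is a Weierstrass point. As $\deg(K-L)>0$, these gaps include $p+1$. But $p+1\in H(P)$ at every rational point, so every rational point is a Weierstrass point.
\end{proof}

\subsection{Some remarks on the classification}

\begin{rem}
The count in Proposition \ref{prop:count} is sharp. For $\X_3$ with $q=p\ge11$ we have $r=3$ and $\xi=(p+1)/3$, so the bound is $(p+1)^2(p-5)/3$. By \cite[Sections 3 and 5]{BMV}, this is exactly the number of non-rational points of multiplicity $p-2$. As a second example, the $\F_{11^2}$-maximal curve of genus $17$ from \cite{BMN2} has $\delta=30/11$, and hence $r=3$. It has at least $384$ non-rational Weierstrass points.
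\end{rem}

\begin{rem}
Theorem \ref{thm:main} fails in genus $(p-1)/2$. Indeed, for $p\ge5$ the hyperelliptic curve $\A_2$ satisfies (2) but not (1). In smaller genus, (2) also holds for the maximal curves $y^2=x^d+1$ with $d\mid p+1$ and $d\ge5$.

Two genera lie in between, namely $(p+1)/2$ and $(p+3)/2$. For these, $L$ is non-special unless $L\sim K$. When $L$ is non-special we have $r-1=p-g$, so
$$\delta-r+1=\frac{(g-1)(2g+1-p)}{p-1+2g}>0,$$
and non-rational Weierstrass points exist. The only case with $g>(p-1)/2$ that we leave undecided is therefore $L\sim K$.
\end{rem}

\begin{rem}
Primality was needed only in Proposition \ref{prop:count}, and it cannot be dropped there. For $q>8$, the Giulietti--Korchm\'aros curve has $r=3$ and $\delta>2$, yet all its Weierstrass points are rational \cite{BM}.
\end{rem}

\section{The Weierstrass semigroups of an $\F_{p^2}$-maximal curve}\label{sec:shape}

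The example of $\X_3$ shows that one maximal curve can carry many different semigroups. In this section we prove that, for prime $q$, they agree to first order. The tool is the following inequality. It comes from comparing a vector bundle with a bundle of principal parts, as in the study of Frobenius direct images in \cite{Su}.

\begin{lem}\label{lem:wronskian}
Let $D$ be a special divisor with $\ell(D)\ge1$, and put $\rho:=\ell(D+L)-\ell(D)$. Then
$$pn\,\ell(D)\le\rho\deg(D+L)+\rho(\rho-1)(g-1).$$
\end{lem}

\begin{proof}
Let $Z\subset\X\times\X$ be the sum of $p$ times the diagonal and the curve $\{(\Phi(P),P)\}$. By \eqref{eq:fund} and the seesaw principle, $\OO(Z)\cong\OO(L)\boxtimes\mathcal{N}$ for a line bundle $\mathcal{N}$, whose degree is $p+p^2=pn$. So the sections $h_P$ span a line subbundle $\mathcal{N}^{-1}$ of $H^0(L)\otimes\OO_\X$. Multiplication makes $H^0(D)\otimes\mathcal{N}^{-1}$ a subbundle of $H^0(D+L)\otimes\OO_\X$. The quotient $\mathcal{W}$ has rank $\rho\ge1$ and degree $pn\,\ell(D)$.

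Since $D$ is special, a general point $P$ satisfies $\ell(D+L-pP)=\ell(D+\Phi(P))=\ell(D)$. So exactly $\rho$ orders of $|D+L|$ at $P$ are smaller than $p$. By the $p$-adic criterion, they are $0,\dots,\rho-1$.

Consider the Taylor map from $H^0(D+L)\otimes\OO_\X$ to the bundle of principal parts of order $\rho-1$ of $\OO(D+L)$. As $\rho\le p$, it factors through $\mathcal{W}$, and the induced map is generically an isomorphism. The target has degree $\rho\deg(D+L)+\rho(\rho-1)(g-1)$, so the lemma follows on comparing degrees.
\end{proof}

\begin{thm}\label{thm:shape}
There is an absolute constant $c$ with the following property. Let $\X$ be $\F_{p^2}$-maximal of genus $g\ge p$, and put $\Lambda:=\log(2g/p)+\log\log p$. Then, for every point $P$ of $\X$ and every integer $t$ with $0\le t\le2g$,
$$\Bigl|\,|H(P)\cap[0,t]|-\frac{t^2}{4g}\Bigr|\le c\,p\Lambda .$$
\end{thm}

\begin{proof}
Put $\tau:=2g/p$ and $\Delta:=p/\tau$. Then $2\le\tau\le p-1$, so $p\ge3$ and $1<\Delta\le p/2$. If $\Lambda\ge\tau$ the statement is trivial, so we assume $\Lambda<\tau$. For a divisor $D$, set $\lambda(D):=\sqrt{2\ell(D)/\Delta}$. Note that $\lambda(K)=\tau$.

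We claim that, if $\ell(D)\ge1$, $0\le k\le\tau$, and $D+jL$ is special for $0\le j<k$, then
\begin{equation}\label{eq:growth}
\lambda(D+kL)\ge\lambda(D)+k-O(\Lambda).
\end{equation}
Write $\lambda_j:=\lambda(D+jL)$, and apply Lemma \ref{lem:wronskian} to $D+jL$ with $j<k$. Since $2g-2+n\le4(g-1)$, we get $\Delta^2\lambda_j^2\le\rho(\rho+3)\le\min\{2\rho,\rho+2\}^2$. Hence
$$\lambda_{j+1}^2-\lambda_j^2=\frac{2\rho}{\Delta}\ge\max\{\lambda_j,\,2\lambda_j-4\}.$$
The first of these bounds gives $\lambda_{j+1}\ge\sqrt{\lambda_j}$. As $\lambda_0\ge p^{-1/2}$, we have $\lambda_j\ge1/3$ after $O(1+\log\log p)$ steps. From then on, the same bound gives $\lambda_{j+1}\ge\lambda_j+1/3$. So $\sum_{j<k}1/(\lambda_j+1)=O(\Lambda)$. The second bound gives $\lambda_{j+1}\ge\lambda_j+1-5/(\lambda_j+1)$. Summing over $j$ proves \eqref{eq:growth}.

For integers $0\le k\le\tau$, let $\eta_k:=\ell(kL)-\Delta k^2/2$. By the Riemann--Roch theorem,
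\begin{equation}\label{eq:eta}
\eta_k=\ell(K-kL)-\frac{\Delta(\tau-k)^2}{2}+k+1 .
\end{equation}
If $kL$ is special, then \eqref{eq:growth} with $D=K-kL$ gives $\lambda(K-kL)\le\tau-k+O(\Lambda)$. This is trivially true if $kL$ is not special. Hence $\eta_k\le O(p\Lambda)$.

In the other direction, \eqref{eq:growth} with $D=0$ gives $\eta_k\ge-O(p\Lambda)$, up to and including the first $k$ for which $kL$ is not special. From that value on, $\eta_k$ is increasing by \eqref{eq:eta}. So $\eta_k=O(p\Lambda)$ for all $k\le\tau$.

Finally, take $k=\lfloor t/p\rfloor$. We have $|H(P)\cap[0,t]|=\ell(tP)$, and $kpP\sim kL-k\Phi(P)$ by \eqref{eq:fund}. So $\ell(tP)$ differs from $\ell(kL)$ by at most $p+k<2p$. Moreover $t^2/(4g)$ differs from $\Delta k^2/2=(kp)^2/(4g)$ by at most $p$. The theorem follows.
\end{proof}

\begin{rem}
Summing over $t$ shows that the gaps at every point add up to $2g^2/3+O(gp\Lambda)$. So when $g/(p\log\log p)$ is large, the semigroups are distributed to first order like the semigroup $\langle p,p+1\rangle$ of the Hermitian curve, rescaled to genus $g$.
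\end{rem}

\end{document}
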